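\documentclass[11pt,oneside]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cc}{\mathcal}
\newcommand{\vr}{\mathbf r}
\newcommand{\vs}{\mathbf s}

\begin{document}

\title{Extending Regular Factorizations of Complete Uniform Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $\vr$-factorization of the $\lambda$-fold complete $h$-uniform hypergraph $\lambda K_m^h$ is an edge-coloring in which color $i$ is spanning and $r_i$-regular. We ask when it embeds in an $\vs$-factorization of $\lambda K_n^h$. For $n\geq2m$ we prove that the evident divisibility and degree conditions suffice, whatever $h,\lambda,\vr,\vs$ may be. This bound is sharp; the best previous bound for $h\geq4$ was $n\geq(h-1)m$. In particular, an $r$-factorization of $\lambda K_m^h$ embeds in an $r$-factorization of $\lambda K_n^h$ if and only if
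\[
 n\geq2m,\qquad h\mid rn,\qquad r\mid\lambda\binom{n-1}{h-1},
\]
which settles a problem left open by Bahmanian and Newman. Below $2m$ there are $h-1$ further necessary inequalities. We show that they are sufficient when $n-m\geq h^2$, and that $h^2$ is best possible up to a constant factor. For constant degrees and fixed $h$, they are sufficient for all but finitely many pairs $(m,n)$. Fair detachment turns the problem into an integer allocation, which we solve by an exchange argument and a greedy argument.
\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda K_m^h$ be the hypergraph on $m$ vertices in which each $h$-set is an edge $\lambda$ times. For nonnegative integers $\vr=(r_1,\dots,r_k)$, an \emph{$\vr$-factorization} is a coloring of the edges with $k$ colors in which every vertex lies in exactly $r_i$ edges of color $i$. When all $r_i$ equal $r$, we speak of an \emph{$r$-factorization}. By Baranyai's theorem~\cite{Baranyai}, which extends to every $\lambda$ (see \cite[Theorem~3.1]{CFDII}), an $\vr$-factorization exists precisely when $h\mid mr_i$ for each $i$ and $\sum_ir_i=\lambda\binom{m-1}{h-1}$.

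Fix $n>m\geq h\geq2$ and positive integers $\vs=(s_1,\dots,s_k)$. An $\vr$-factorization of $\lambda K_m^h$ \emph{embeds} in an $\vs$-factorization of $\lambda K_n^h$ if the latter induces the former on some $m$ vertices. Colors that appear only in the larger hypergraph are accommodated by setting $r_i=0$. We call $\vs$ \emph{admissible} if
\[
 r_i\leq s_i\quad\text{and}\quad h\mid ns_i\quad\text{for all }i,
 \qquad
 \sum_is_i=\lambda\binom{n-1}{h-1}.
\]
Every embedding has these properties.

The embedding problem for one-factorizations goes back to Cameron~\cite{Cameron}. Baranyai and Brouwer~\cite{BB} conjectured, and H\"aggkvist and Hellgren~\cite{HH} proved, that a one-factorization of $K_m^h$ embeds in one of $K_n^h$ exactly when $h\mid n$ and $n\geq2m$. Bahmanian and Newman~\cite{BN} took up arbitrary constant degrees. For $\lambda=1$ and $r=s$, they proved that admissibility and $n\geq2m$ suffice under the additional hypothesis $\gcd(m,n,h)=\gcd(n,h)$, and they left the general case open. Their theorem for $r<s$ also restricts the ratio $s/r$. Bahmanian and Haghshenas~\cite{BH} nearly settled constant degrees for $h=4$. For degrees that depend on the color, admissibility was shown to suffice for $n\geq hm$ in~\cite{BJN}. The strongest general result we know is recent work of Bahmanian~\cite{CFDII}, which gives exact criteria for $h=2,3$ and lowers the bound to $n\geq(h-1)m$ for $h\geq4$. Embeddings of irregular colorings, a different problem, are treated in~\cite{WFW}.

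We show that the correct bound is $2m$ for every $h$, and we identify what happens below it. Write $q=n-m$ and $x^+=\max\{x,0\}$. The \emph{type} of an edge of $\lambda K_n^h$ is the number of its vertices among the $q$ new ones. Put
\[
 c_t=\lambda\binom m{h-t}\binom qt,\qquad
 e_i=\frac{ns_i-mr_i}h,\qquad
 d_i=qs_i.
\]
There are $c_t$ edges of type $t$. Color $i$ must receive $e_i$ edges of positive type, and these types must add up to $d_i$. We call $\vs$ \emph{feasible} if it is admissible and
\begin{equation}\label{eq:feasible}
 \sum_{i=1}^k(d_i-je_i)^+\leq\sum_{t=1}^h(t-j)^+c_t
 \qquad\text{for }1\leq j\leq h-1.
\end{equation}
For $h\leq3$ these inequalities amount to the conditions in~\cite{CFDII}.

\begin{theorem}\label{thm:main}
Let an $\vr$-factorization of $\lambda K_m^h$ be given.
\begin{enumerate}
\item If $n\geq2m$, it embeds in an $\vs$-factorization of $\lambda K_n^h$ if and only if $\vs$ is admissible.
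\item If $n\geq m+h^2$, it embeds in an $\vs$-factorization of $\lambda K_n^h$ if and only if $\vs$ is feasible.
\end{enumerate}
\end{theorem}

For equal degrees this answers the question completely.

\begin{corollary}\label{cor:equal}
An $r$-factorization of $\lambda K_m^h$ embeds in an $r$-factorization of $\lambda K_n^h$ if and only if $n\geq2m$, $h\mid rn$, and $r\mid\lambda\binom{n-1}{h-1}$.
\end{corollary}

Table~\ref{tab:example} describes a small case in which neither the gcd hypothesis nor the bound $n\geq(h-1)m$ holds.

\begin{table}[htbp]
\centering
\caption{Embedding a $2$-factorization of $K_9^6$ in one of $K_{18}^6$. Each row lists the added edges of one color by type. The first row describes the original colors.}
\label{tab:example}
\begin{tabular}{c|cccccc}
number of colors&$t=1$&$t=2$&$t=3$&$t=4$&$t=5$&$t=6$\\ \hline
28&0&0&0&0&0&3\\
378&3&0&0&0&3&0\\
1512&0&3&0&3&0&0\\
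1176&0&0&6&0&0&0\\ \hline
$c_t$&1134&4536&7056&4536&1134&84
\end{tabular}
\end{table}

The plan of the proof is the one Bahmanian used for symmetric layer-rainbow Latin cubes~\cite{Cubes}: collapse the old and the new vertices to two points, find an exact integer allocation, and detach fairly. It descends from the methods of Baranyai~\cite{Baranyai} and Hilton~\cite{Hilton}, and for the present problem the reduction to an allocation is already in~\cite[Theorem~4.2]{CFDII}. What is new here is the solution of the allocation problem for all $h$. For $n\geq2m$, we exchange edges of consecutive types and show, by a weighted count, that the exchanges cannot get stuck. The weights count pairs of vertices separated by an edge, and are related to the two-vertex switches used by Bryant~\cite{Bryant}. For $n\geq m+h^2$, we color the rarest types first while preserving \eqref{eq:feasible}, in the spirit of Ryser's construction of zero-one matrices~\cite{Ryser}.

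Section~\ref{sec:limits} shows that $2m$ can never be lowered, and that feasibility can be insufficient when $n-m$ is about $h^2/4$. We do not give a closed criterion for arbitrary degrees in the remaining range $n-m<\min\{m,h^2\}$. For constant degrees, Section~\ref{sec:constant} reduces that range to finitely many pairs $(m,n)$ for each $h$.

\section{Amalgamated formulation and the embedding theorem}

In an amalgamated hypergraph, edges are multisets of vertices and degrees are counted with multiplicity. We need one outside result, the fair detachment theorem of~\cite{CFDI}, in the two-vertex form recorded in~\cite[Lemma~2.2]{Cubes}. The notation $x\approx y$ stands for $\lfloor y\rfloor\leq x\leq\lceil y\rceil$.

\begin{lemma}\label{lem:detach}
Consider an edge-colored hypergraph with vertices $\alpha,\beta$ in which each edge contains $\alpha$ at most $m$ times and $\beta$ at most $q$ times. The occurrences of $\alpha$ and $\beta$ can be shared among disjoint sets $A$ and $B$ of $m$ and $q$ vertices, respectively, so that every edge becomes a set and the following hold.
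\begin{enumerate}
\item In each color, every vertex of $A$ has degree $\approx\deg(\alpha)/m$ and every vertex of $B$ has degree $\approx\deg(\beta)/q$, where $\deg$ is the degree in that color.
\item If $X\subseteq A$ and $Y\subseteq B$ are not both empty, and the edge $\alpha^{|X|}\beta^{|Y|}$ had multiplicity $\mu$, then $X\cup Y$ has multiplicity $\approx\mu\big/\bigl(\binom m{|X|}\binom q{|Y|}\bigr)$.
\end{enumerate}
\end{lemma}

\medskip
\noindent\textit{Reduction to an allocation.}
Assume that $\vs$ is admissible. Let $\cc G$ consist of $c_t$ copies of $\alpha^{h-t}\beta^t$ for $1\leq t\leq h$; such an edge has type $t$. Admissibility and the existence of the given factorization show that each $e_i$ is an integer and that
\begin{equation}\label{eq:totals}
 \sum_ie_i=\sum_{t=1}^hc_t,\qquad
 \sum_id_i=\sum_{t=1}^htc_t,\qquad
 he_i-d_i=m(s_i-r_i)\geq0.
\end{equation}
An \emph{allocation} is a coloring of $\cc G$ in which color $i$ has $e_i$ edges whose types sum to $d_i$.

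\begin{lemma}\label{lem:reduction}
An embedding exists if and only if an allocation exists. In that case $\vs$ is feasible.
\end{lemma}

\begin{proof}
The added edges of an embedding, recorded by color and type, form an allocation.

Now take an allocation. Color $i$ has degree $m(s_i-r_i)$ at $\alpha$ and $qs_i$ at $\beta$. Since $c_t=0$ for $t>q$, Lemma~\ref{lem:detach} applies, and all the quotients in it are integers. After the detachment, each $h$-set that meets $B$ occurs $\lambda$ times and no edge lies inside $A$. Color $i$ has degree $s_i-r_i$ on $A$ and $s_i$ on $B$. Placing the given factorization on $A$ produces the embedding.

Finally, if $x$ runs over the types of the edges of color $i$, then
\begin{equation}\label{eq:onecolor}
 (d_i-je_i)^+=\Bigl(\sum_x(x-j)\Bigr)^+\leq\sum_x(x-j)^+.
\end{equation}
Adding over the colors gives \eqref{eq:feasible}.
\end{proof}

Both constructions below use the weights
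\[
 u(t)=t(m-h+t),\qquad v(t)=(h-t)(q-t).
\]
For an edge of type $t$, they count the pairs of an old and a new vertex of which the edge contains only the new one, or only the old one, respectively. Direct calculation gives $v(t)-u(t)=hq-nt$ and
\begin{equation}\label{eq:flux}
 c_tu(t)=c_{t-1}v(t-1)=f_t,
 \qquad\text{where }
 f_t=\lambda mq\binom{m-1}{h-t}\binom{q-1}{t-1},\quad1\leq t\leq h.
\end{equation}
Here $c_0=\lambda\binom mh$, although $\cc G$ has no edge of type $0$. Note that $f_1=mq\sum_ir_i$.

\medskip
\noindent\textit{The case $n\geq2m$.}

\begin{lemma}\label{lem:exchange}
If $q\geq m$ and $\vs$ is admissible, then an allocation exists.
\end{lemma}

\begin{proof}
Suppose first that $q=m=h$. Then $c_t=\lambda\binom ht^2$, so the edges of types $1,\dots,h-1$ can be grouped into pairs whose types sum to $h$; when $h$ is even, $c_{h/2}$ is even. Also $c_h=\lambda=\sum_ir_i$. Give color $i$ exactly $r_i$ edges of type $h$ and $s_i-r_i$ pairs. It then has $2s_i-r_i=e_i$ edges, whose types sum to $hs_i=d_i$. By \eqref{eq:totals}, this uses all the pairs.

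From now on $q>h$. The sequences $(f_t)_{t=1}^h$ and $(c_t)_{t=1}^{h-1}$ are positive and log-concave, so each attains its minimum at an end. Because $q\geq m$, we have $f_h\geq f_1$ and $c_{h-1}\geq c_1$. Therefore
\begin{equation}\label{eq:minima}
 f_t\geq f_1=(m-h+1)c_1\quad(1\leq t\leq h),
 \qquad
 c_t\geq c_1\geq mq\quad(1\leq t\leq h-1).
\end{equation}

Color $\cc G$ so that color $i$ has $e_i$ edges, and let $\sigma_i$ be the sum of their types. Among these colorings choose one that minimizes $\sum_i|\sigma_i-d_i|$. Call color $i$ \emph{light}, \emph{exact}, or \emph{heavy} according as $\sigma_i$ is less than, equal to, or greater than $d_i$. By \eqref{eq:totals}, we are done unless some color is light. We assume that one is, and derive a contradiction in three steps.

\smallskip
\noindent\textit{Searching for an exchange.}
We grow a set $J\subseteq\{1,\dots,h-1\}$ of types and a set of \emph{visited} colors. Write $J'=J\cup\{h\}$, and call an edge of type $t$ \emph{marked} if $t-1\in J$. At the start, the light colors are visited and $J$ consists of the types below $h$ that occur in them. This set is nonempty, since $d_i\leq he_i$.

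Suppose that an unvisited color contains a marked edge and a second edge whose type is outside $J'$. We then visit this color, call the marked edge its \emph{entry}, and add to $J$ all types below $h$ that occur on its other edges. We repeat this step as long as possible. Each step enlarges $J$, so at most $|J|$ visited colors are not light.

No heavy color ever contains a marked edge. Otherwise, stop at the first moment when one does; no heavy color has yet been visited. Tracing back the steps at which the relevant types entered $J$, we find distinct colors $i_0,\dots,i_{p+1}$, with $i_0$ light and $i_{p+1}$ heavy, together with edges $E_l$ of color $i_l$ and $F_{l+1}$ of color $i_{l+1}$ for $0\leq l\leq p$. The type of $F_{l+1}$ is one more than that of $E_l$. For $1\leq l\leq p$, the edge $F_l$ is the entry of $i_l$, so $E_l\neq F_l$. Interchange the colors of $E_l$ and $F_{l+1}$ for every $l$. This raises $\sigma_{i_0}$ by one, lowers $\sigma_{i_{p+1}}$ by one, and changes no other sum, contrary to minimality.

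\smallskip
\noindent\textit{Weighing the colors.}
Let $J$ be the final set. Give an edge of type $t$ the weight $v(t)$ if $t\in J$, and give it the additional weight $-u(t)$ if it is marked. By \eqref{eq:flux}, the total weight is
\[
 \sum_{t\in J}\bigl(c_tv(t)-c_{t+1}u(t+1)\bigr)=0.
\]
Let $g_i$ be $mqr_i$ plus the weight of color $i$. Then
\begin{equation}\label{eq:sumg}
 \sum_ig_i=f_1.
\end{equation}
In the following sums, $x$ runs over the types of the indicated edges of color $i$, with multiplicity. We have $v(h)=0$, and summing over all edges of the color gives
\[
 mqr_i+\sum_x\bigl(v(x)-u(x)\bigr)=mqr_i+hqe_i-n\sigma_i=n(d_i-\sigma_i).
\]
Every color belongs to exactly one of three classes.
\begin{enumerate}
\item[(A)] The color is not light and has no marked edge. Then $g_i\geq\sum_{x\in J}v(x)\geq0$.

\item[(B)] The color is light or has a marked edge, and all its types lie in $J'$. It is not heavy, and
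\[
 g_i=n(d_i-\sigma_i)+\sum_{\text{unmarked}}u(x)\geq0.
\]
All light colors belong here, and they have $g_i\geq n$.

\item[(C)] The color has a marked edge and an edge whose type $y$ is outside $J'$. Such a color is exact. If it was visited, the edge of type $y$ is its entry. If not, the stopping rule shows that this edge is its only marked edge. In both cases the edge is marked, so $2\leq y\leq h-1$, and all other types in the color lie in $J'$. Hence
\[
 g_i=\sum_{\text{unmarked}}u(x)-v(y)\geq-(h-1)q.
\]
\end{enumerate}

We claim that an unvisited color of class (C) satisfies $g_i\geq m-1$. Here every edge other than the one of type $y$ is unmarked.

Suppose that $s_i\geq2$. From $he_i=d_i+m(s_i-r_i)\leq2d_i$ and the Cauchy--Schwarz inequality, the sum of $u$ over all edges of the color is at least
\[
 d_i\Bigl(m-h+\frac{d_i}{e_i}\Bigr)\geq d_i\Bigl(m-\frac h2\Bigr)\geq q(2m-h).
\]
On the other hand,
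\[
 u(y)+v(y)=ym+(h-y)q-2y(h-y)\leq hq-2(h-1).
\]
Subtracting, we obtain $g_i\geq2q(m-h)+2(h-1)\geq2m-2$.

Suppose instead that $s_i=1$. The color is exact and $y<h$, so $he_i>d_i$ and thus $r_i=0$. Then $e_i=n/h\geq3$, because $n>2h$. Let $x$ run over the types of the $e_i-1\geq2$ unmarked edges, and put
\[
 X=\sum x=q-y,\qquad Y=\sum(h-x)=m-h+y.
\]
Both numbers are at least $2$. We have $u(x)=x\bigl(Y+(h-y)-(h-x)\bigr)$ and $v(y)=(h-y)X$. The concavity of $x(h-x)$ now gives
\[
 g_i=XY-\sum x(h-x)\geq XY\Bigl(1-\frac1{e_i-1}\Bigr)
 \geq\frac{XY}2\geq X+Y-2=n-h-2\geq m-1.
\]
This proves the claim.

\smallskip
\noindent\textit{The contradiction.}
Suppose that class (C) is empty, and let $z=\min J$. Each edge of type $z$ is unmarked, and contributes at least $\min\{u(z),v(z)\}$ to the estimates in (A) and (B). A light color contributes a further $n$. By \eqref{eq:flux} and \eqref{eq:minima},
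\[
 \sum_ig_i\geq n+\min\{f_z,f_{z+1}\}>f_1,
\]
which contradicts \eqref{eq:sumg}.

Suppose that class (C) is not empty. Then some type $y$ has $y-1\in J$ and $y\notin J'$, and so $|J|\leq h-2$. The edges of type $y$ lie in distinct colors of class (C). There are thus at least $c_y\geq c_1$ such colors, and at most $h-2$ of them were visited. It follows that
\begin{align*}
 \sum_ig_i&\geq n+\bigl(c_1-(h-2)\bigr)(m-1)-(h-2)(h-1)q\\
 &=n+f_1+(h-2)\bigl(c_1-(m-1)-(h-1)q\bigr).
\end{align*}
The last bracket is nonnegative, as $c_1\geq mq\geq(h-1)q+m$. This again contradicts \eqref{eq:sumg}.
\end{proof}

\medskip
\noindent\textit{The case $n\geq m+h^2$.}
The second alternative in the next lemma is needed only in Section~\ref{sec:constant}.

\begin{lemma}\label{lem:greedy}
Let $\vs$ be feasible. An allocation exists under either of the following hypotheses:
\begin{enumerate}
\item[(i)] $m\geq h^2$ and $q\geq h^2$;
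\item[(ii)] $c_1\geq c_2\geq\dots\geq c_h$, and every nonzero difference $s_i-r_i$ is at least $h^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We color one edge at a time. At a given moment, let $U$ be the multiset of types of the uncolored edges. Let $e_i'$ and $d_i'$ be what remains of $e_i$ and $d_i$ after subtracting the number and the sum of types of the edges already colored $i$. For every integer $j$, put
\[
 D(j)=\sum_{x\in U}(x-j)^+-\sum_i(d_i'-je_i')^+
 =\sum_{x\in U}(j-x)^+-\sum_i(je_i'-d_i')^+.
\]
The two expressions agree by \eqref{eq:totals}. Call the partial coloring \emph{safe} if all $e_i'$ and all $D(j)$ are nonnegative. The empty coloring is safe: use \eqref{eq:feasible} for $1\leq j\leq h-1$, the first expression for $j\geq h$, and the second for $j\leq0$.

Let $a=\min U$ and $b=\max U$. In a safe coloring, the two expressions give
\begin{equation}\label{eq:range}
 D(a)=D(b)=0,\qquad ae_i'\leq d_i'\leq be_i'\quad\text{for all }i.
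\end{equation}
If $a=b$, we finish by giving color $i$ any $e_i'$ of the remaining edges. So it suffices to color one more edge safely when $a<b$.

\smallskip
\noindent\textit{The order of the types.}
The types that occur form an interval on which $c_t$ is log-concave. We exhaust them one at a time, always choosing an end of the remaining interval at which $c_t$ is smallest. Under (ii) we always choose the upper end. Let $t\in\{a,b\}$ be the type being colored. No edge of another type in $[a,b]$ has been colored, and
\begin{equation}\label{eq:order}
 c_x\geq c_t\quad\text{for }x\in[a,b],
 \qquad
 c_x\leq c_t\quad\text{for every exhausted type }x.
\end{equation}

We may assume that $t=b$. Indeed, under (i) we can replace every type $x$ by $h-x$, replace $d_i$ by $he_i-d_i$, and interchange $m$ and $q$. This preserves safety and the formula for $c_x$, and it exchanges the two ends. It may create the type $0$, which the argument below allows. Let $\Gamma=m$ under (i), and $\Gamma=mh^2$ under (ii). By \eqref{eq:totals}, every $he_i-d_i$ is zero or at least $\Gamma$. Under (i) this remains true after the reflection, because $d_i=qs_i\geq q$.

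\smallskip
\noindent\textit{Choosing a color.}
Suppose that an edge of type $t$ receives a color $i$ with $e_i'\geq1$. For $l\geq t$, the value $D(l)$ remains zero by \eqref{eq:range}. For $l<t$, it decreases by
\[
 (t-l)-\min\{t-l,(d_i'-le_i')^+\}.
\]
Let $j$ be the largest integer below $t$ with $D(j)<t-j$, and put $w=t-j$. By \eqref{eq:range}, $j$ exists and $j\geq a$.

It is enough to find a color with $d_i'-je_i'\geq w$. Such a color has $e_i'\geq1$ by \eqref{eq:range}, and hence $d_i'-le_i'\geq t-l$ for every $l\leq j$. The values $D(l)$ with $l\leq j$ are then unchanged. Those with $j<l<t$ stay nonnegative by the choice of $j$.

\smallskip
\noindent\textit{Such a color exists.}
Assume that none does. Let $H$ be the set of colors with $d_i'>je_i'$, and let $N=|H|$. An uncolored edge of type $t$ exists and $D(j)<w$, so
\begin{equation}\label{eq:Nlower}
 (w-1)N\geq\sum_{i\in H}(d_i'-je_i')
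 =\sum_{x\in U}(x-j)^+-D(j)>\sum_{l=1}^{w-1}l\,c_{j+l}.
\end{equation}
In particular, $w\geq2$ and $N>c_{t-1}\geq c_t$.

We bound $N$ from the other side by counting incidences with $\alpha$. The number $he_i-d_i$ is the sum of $he_i'-d_i'\geq0$ and the terms $h-x$ for the edges already colored $i$. If it vanished for some $i\in H$, we would have $d_i'-je_i'=(h-j)e_i'\geq w$, contrary to assumption. Thus $he_i-d_i\geq\Gamma$ for all $i\in H$.

Let $U_j$ consist of the members of $U$ that are at least $j$. From $D(j-1)\geq0$ we get
\[
 \sum_{i\in H}(d_i'-je_i'+e_i')\leq\sum_{x\in U}(x-j)^++|U_j|.
\]
With the equality in \eqref{eq:Nlower}, this yields $\sum_{i\in H}e_i'\leq|U_j|+D(j)$. Consequently,
\begin{align*}
 \sum_{i\in H}(he_i'-d_i')
 &=(h-j)\sum_{i\in H}e_i'-\sum_{i\in H}(d_i'-je_i')\\
 &\leq\sum_{x\in U_j}(h-x)+(h-j+1)D(j)
 \leq\sum_{x\in U_j}(h-x)+h^2,
\end{align*}
where we used $j\geq0$ and $D(j)\leq h-1$. Adding the edges already colored, we obtain
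\begin{equation}\label{eq:Nupper}
 \Gamma N\leq h^2+\sum_x(h-x)c_x,
\end{equation}
where $x$ ranges over the exhausted types and the types in $[j,t]$.

Each of these types outside $[j,t-2]$ has $c_x<N$, by \eqref{eq:order} and $N>c_{t-1}$. Since $h-j\geq2$, together they contribute at most $\bigl(\binom{h+1}2-2\bigr)N$. Put $Q=\max\{1,q-h+1\}$. For $j\leq x\leq t-2$, identity \eqref{eq:flux} gives
\[
 (h-x)c_x=\frac{(x+1)(m-h+x+1)}{q-x}\,c_{x+1}\leq\frac mQ(x+1)c_{x+1}.
\]
Write $x+1=j+l$ and use $j+l\leq(j+1)l$. By \eqref{eq:Nlower}, these types contribute at most
\[
 \frac mQ(j+1)(w-1)N\leq\frac{mh^2}{4Q}N,
\]
because $(j+1)+(w-1)=t\leq h$. Thus \eqref{eq:Nupper} implies
\begin{equation}\label{eq:final}
 \Gamma\leq\frac{h^2}N+\binom{h+1}2-2+\frac{mh^2}{4Q}.
\end{equation}

Under (i), we have $N>c_t\geq\min\{m,q\}\geq h^2$ and $4Q\geq4(h^2-h+1)\geq3h^2$. Then \eqref{eq:final} gives $2m/3<\binom{h+1}2-1$. This is impossible for $m\geq h^2$, since $h^2-3h+6>0$.

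Under (ii), the types $j\geq1$ and $t\geq j+2$ both occur, so $m\geq h\geq3$. The right side of \eqref{eq:final} is then less than $2h^2+mh^2/4<mh^2=\Gamma$, another contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:reduction} gives necessity and reduces sufficiency to finding an allocation. When $q\geq m$, Lemma~\ref{lem:exchange} supplies one. This proves the first statement, and also the second for such $q$. When $h^2\leq q<m$, apply Lemma~\ref{lem:greedy}(i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equal}]
The two divisibility conditions express admissibility, so Theorem~\ref{thm:main} gives sufficiency. In any embedding, each of the $\lambda\binom{m-1}{h-1}/r$ original colors needs $qr/h$ edges of type $h$. Hence
\[
 \frac qh\binom{m-1}{h-1}\leq\binom qh=\frac qh\binom{q-1}{h-1},
\]
and so $q\geq m$.
\end{proof}

\section{Equality and the limits of the criterion}\label{sec:limits}

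The bound in the first part of Theorem~\ref{thm:main} is sharp for every $h$ and $m$. Take $\lambda=h$, and let all source and target factors have degree $h$. The source factorization exists and every $n>m$ is admissible, yet Corollary~\ref{cor:equal} excludes every $n<2m$.

To test the second part, we first record what equality in \eqref{eq:feasible} forces.

\begin{lemma}\label{lem:rigid}
Suppose that \eqref{eq:feasible} is an equality for some $j$. In every embedding, a color with $d_i\geq je_i$ has no added edge of type below $j$, and a color with $d_i\leq je_i$ has no added edge of type above $j$.
\end{lemma}

\begin{proof}
Equality must hold in \eqref{eq:onecolor} for each color. Hence the numbers $x-j$ belonging to one color do not take both signs. Their sum is $d_i-je_i$.
\end{proof}

An edge of large type may therefore fit in no color at all. The next theorem shows that this can happen even when $n-m$ is quadratic in $h$.

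\begin{theorem}\label{thm:obstruction}
Let $h=2p+1\geq5$, $\lambda=p$, and $q=h\lfloor p/2\rfloor$. For infinitely many $m$, there are an $\vr$-factorization of $\lambda K_m^h$ and a feasible $\vs$ for which no embedding in an $\vs$-factorization of $\lambda K_{m+q}^h$ exists.
\end{theorem}

\begin{proof}
For a large integer $a$, put $m=(p+1)qa-h$. Then $h$ divides both $m$ and $n=m+q$. Let
\[
 N=\frac1p\sum_t(t-p)^+c_t,
\]
which is an integer because $\lambda=p$. For $1\leq i\leq N$, take $r_i=pa-1$ and $s_i=pa$. These colors have
\[
 e_i=e:=qa-1,\qquad d_i=pqa=pe+p.
\]
Add one more color, whose degrees bring $\sum_ir_i$ and $\sum_is_i$ to their required values. As $a\to\infty$, we have $N=O(m^p)$ and $Npa=O(m^{p+1})$. The required totals have order $m^{2p}$, and their difference has order $m^{2p-1}$. So $0<r_{N+1}<s_{N+1}$ for large $a$. Thus $\vs$ is admissible, and an $\vr$-factorization exists by Baranyai's theorem.

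We verify feasibility by allocating edges fractionally. Give each of the first $N$ colors $c_t/N$ edges of every type $t>p$, and bring its total up to $e$ with edges of type $p$. The last color takes the rest. This requires
\[
 \sum_{t>p}c_t\leq Ne\leq\sum_{t\geq p}c_t.
\]
The first inequality follows from $e\geq p$. For the second, note that $N\sim c_{p+1}/p$, $e\sim m/(p+1)$, and $c_{p+1}/c_p\sim(q-p)/m$. Hence
\[
 \frac{Ne}{c_p}\longrightarrow\frac{q-p}{p(p+1)}<1.
\]
The types in each of the first $N$ colors sum to $pe+p=d_i$, and the last color is correct by \eqref{eq:totals}. Since \eqref{eq:onecolor} remains valid for fractional multiplicities, $\vs$ is feasible.

For $j=p$, the first $N$ colors already contribute $Np$ to the left side of \eqref{eq:feasible}, which is the value of the right side. Equality therefore holds, and $d_{N+1}\leq pe_{N+1}$. Suppose that an embedding exists. There is an edge of type $h$, since $q\geq h$. By Lemma~\ref{lem:rigid}, it has a color $i\leq N$, and all added edges of that color have type at least $p$. But then $d_i-pe_i\geq h-p=p+1$, whereas $d_i-pe_i=p$.
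\end{proof}

\section{Constant degrees and connected factors}\label{sec:constant}

The degrees in Theorem~\ref{thm:obstruction} vary with the color. In the constant-degree problem studied in~\cite{BN,BH}, no such example exists once $m$ is large.

\begin{theorem}\label{thm:constant}
For every $h$ there is an $m_0$ with the following property. Suppose that $m\geq m_0$ or $q\geq\min\{m,h^2\}$. An $r$-factorization of $\lambda K_m^h$ embeds in an $s$-factorization of $\lambda K_n^h$ if and only if
\[
 h\mid ns,\qquad s\mid\lambda\binom{n-1}{h-1},\qquad
 1\leq\frac sr\leq\binom{n-1}{h-1}\Big/\binom{m-1}{h-1},
\]
and, for $1\leq j\leq h-1$,
\[
 \binom{m-1}{h-1}\Bigl(\frac sr(hq-jn)+jm\Bigr)
 \leq h\sum_{t=j+1}^h(t-j)\binom m{h-t}\binom qt.
\]
\end{theorem}

\begin{proof}
The first display is admissibility for $\vr=(r,\dots,r,0,\dots,0)$. All colors have the same $d_i$, and the original colors have the smaller $e_i$. So the colors with $d_i>je_i$ are none, all, or exactly the original ones. In the first two cases, \eqref{eq:feasible} holds by \eqref{eq:totals}. It is therefore equivalent to the inequality obtained by summing $d_i-je_i$ over the original colors, and that is the second display. The stated conditions thus say that $\vs$ is feasible. By Theorem~\ref{thm:main}, it remains to find an allocation when $q<h^2$ and $m$ is large.

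For $j=1$, inequality \eqref{eq:feasible} and the totals \eqref{eq:totals} give $d_i\geq e_i$ for every color. If some $r_i$ were zero, this would mean $hq\geq n$, which fails for $m\geq h^3$. So there are no additional colors, and all colors have the same $e_i$ and $d_i$.

Let $p=\min\{q,h-1\}$. If $p=1$, only the types $1$ and $2$ can occur. We give color $i$ exactly $d_i-e_i=c_2/k$ edges of type $2$ and $2e_i-d_i=c_1/k$ edges of type $1$.

Now let $p\geq2$. Comparing the numbers of colors in the two factorizations gives
\[
 \frac sr=\frac BA,\qquad
 A=\prod_{l=1}^p(m-h+l),\qquad
 B=\prod_{l=1}^p(n-l).
\]
Each factor of $B$ exceeds each factor of $A$ by an amount between $1$ and $2h^2$. Hence $\gcd(A,B)\leq(2h^2)^{p^2}$ and $B-A\geq m-h$. The difference $s-r$ is a positive multiple of $(B-A)/\gcd(A,B)$, so it is at least $h^2$ when $m$ is large. Moreover, $c_{t+1}\leq hq\,c_t/(m-h)\leq c_t$ for $m\geq h^3+h$. Lemma~\ref{lem:greedy}(ii) now supplies the allocation.
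\end{proof}

\begin{remark}
Bahmanian~\cite[Lemma~4.1]{CFDII} proved that any embedding can be replaced by one in which every color with $s_i>r_i$ and $s_i\geq2$ is connected. The embeddings in Theorems~\ref{thm:main} and~\ref{thm:constant} may therefore be chosen with this property. In particular, if $s>r$ and $n\geq2m$, then admissibility alone ensures that an $r$-factorization of $\lambda K_m^h$ embeds in an $s$-factorization of $\lambda K_n^h$ all of whose factors are connected.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CFDI}
A.~Bahmanian, \emph{Connected fair detachments of hypergraphs I}, Combinatorica \textbf{46} (2026), article 30.

\bibitem{CFDII}
A.~Bahmanian, \emph{Connected fair detachments of hypergraphs II}, arXiv:2610.07287 (2026).

\bibitem{Cubes}
A.~Bahmanian, \emph{Extending symmetric layer-rainbow Latin cubes}, arXiv:2609.09621 (2026).

\bibitem{BH}
A.~Bahmanian and S.~Haghshenas, \emph{On regular set systems containing regular subsystems}, European J. Combin. \textbf{98} (2021), 103393.

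\bibitem{BJN}
A.~Bahmanian, A.~Johnsen, and S.~Napirata, \emph{Embedding connected factorizations}, J. Combin. Theory Ser. B \textbf{155} (2022), 358--373.

\bibitem{BN}
A.~Bahmanian and M.~Newman, \emph{Extending factorizations of complete uniform hypergraphs}, Combinatorica \textbf{38} (2018), 1309--1335.

\bibitem{Baranyai}
Zs.~Baranyai, \emph{On the factorization of the complete uniform hypergraph}, Infinite and Finite Sets (Keszthely, 1973), Vol.~I, North-Holland, Amsterdam, 1975, pp.~91--108.

\bibitem{BB}
Zs.~Baranyai and A.~E. Brouwer, \emph{Extension of colourings of the edges of a complete (uniform hyper)graph}, Report ZW 91/77, Mathematisch Centrum, Amsterdam, 1977.

\bibitem{Bryant}
D.~Bryant, \emph{On almost-regular edge colourings of hypergraphs}, Electron. J. Combin. \textbf{23} (2016), no.~4, P4.7.

\bibitem{Cameron}
P.~J. Cameron, \emph{Parallelisms of complete designs}, Cambridge University Press, 1976.

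\bibitem{HH}
R.~H\"aggkvist and T.~Hellgren, \emph{Extensions of edge-colourings in hypergraphs I}, Combinatorics, Paul Erd\H{o}s is Eighty, Vol.~1, J\'anos Bolyai Math. Soc., Budapest, 1993, pp.~215--238.

\bibitem{Hilton}
A.~J.~W. Hilton, \emph{Hamiltonian decompositions of complete graphs}, J. Combin. Theory Ser. B \textbf{36} (1984), 125--134.

\bibitem{Ryser}
H.~J. Ryser, \emph{Combinatorial properties of matrices of zeros and ones}, Canad. J. Math. \textbf{9} (1957), 371--377.

\bibitem{WFW}
X.~Wang, T.~Feng, and S.~Wang, \emph{Embedding arbitrary edge-colorings of hypergraphs into regular colorings}, arXiv:2409.10950 (2024).

\end{thebibliography}

\end{document}
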